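# Wall shear and wall pressure of generalized Stokes flows on Lipschitz domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the steady Stokes system with a nonlinear stress of $p$-growth, $1<p<\infty$, and no-slip conditions on an arbitrary Lipschitz boundary. We prove that the velocity gradient and the pressure have limits at almost every boundary point, and that these limits represent the force on the wall. The maximal functions of gradient and pressure belong to the weak Lebesgue spaces $L^{p,\infty}$ and $L^{p',\infty}$. The proof combines solenoidal inner variations with a Carleson measure estimate for an averaged excess.

The weak spaces cannot be replaced by $L^p$ and $L^{p'}$. For every $p$ we give an explicit stress law for which a corner of opening less than $2\pi$ is as singular as a crack tip. For $p=2$ this law is arbitrarily close to the Newtonian one.

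## 1 Introduction

The slow steady motion of an incompressible fluid with shear dependent viscosity in $\Omega\subset\mathbb R^n$, $n\ge2$, is governed by the variational problem
$$\int_\Omega\Phi(\varepsilon u)-f\cdot u\,dx\ \longrightarrow\ \min\quad\text{subject to }\operatorname{div}u=0 .$$
Here $\varepsilon u=\operatorname{sym}\nabla u$ and $\Phi$ is a convex potential of $p$-growth. With $S=D\Phi$ and the pressure $\pi$, the Euler–Lagrange equations are
$$-\operatorname{div}S(\varepsilon u)+\nabla\pi=f,\qquad\operatorname{div}u=0\qquad\text{in }\Omega. \tag{1.1}$$
They include power-law fluids, Carreau fluids and Glen's law for ice. The fluid adheres to the wall, and one would like to know the force that it exerts there. For a weak solution this force is at first only a distribution.

For Newtonian fluids on Lipschitz domains the question was answered by the theory of Fabes, Kenig and Verchota [11], see also [2, 3, 16]. It gives square integrable nontangential maximal functions and boundary values for $\nabla u$ and $\pi$, together with $u\in H^{3/2}(\Omega)$.

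For nonlinear laws, regularity up to the boundary has been studied on smooth domains, for instance in [1], and on polyhedra in [9]. On nonsmooth domains, the difference quotient methods of Savaré [18] and of Ebmeyer and Frehse [10] gain half a derivative in the Nikol'skii scale, see also [14]. This regularity is just too weak to produce traces of the gradient. Boundary values of the gradient are known for positive $p$-harmonic functions [15], where the comparison principle is available. To our knowledge, no counterpart of [11] has been obtained for the nonlinear system (1.1).

### 1.1 A nonlinear version of the Fabes–Kenig–Verchota estimate

Layer potentials and the harmonicity of the pressure are not available for (1.1). The Rellich identity survives, but it controls only the shear at the wall. We show that the qualitative conclusions on boundary values remain true nevertheless, and we determine the sharp form of the estimate.

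Our test functions are inner variations followed by a Piola transformation. Knees, Owczarek and Neff [14] used this combination to preserve the curl, and we use it to preserve the divergence. The half derivative in Theorem 4.1(a) follows by the argument of [18, 14]. The new work consists in obtaining decay of the excess from the same variations and summing it over all scales. A related summation was used for linear scalar equations by David, Li and Mayboroda [5].

Section 2 collects the tools from function space theory, and Section 3 states the assumptions on $\Phi$ with two examples. In Section 4 we prove that the maximal functions (2.1) satisfy
$$\mathcal N_p(\nabla u)\in L^{p,\infty}(\partial\Omega),\qquad \mathcal N_{p'}(\pi)\in L^{p',\infty}(\partial\Omega),$$
and that $\nabla u$ and $\pi$ have boundary values almost everywhere. Section 5 shows that the corresponding strong estimates are false in this class of potentials.

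## 2 Tools from function space theory

We write $\mathbb S$ for the symmetric $n\times n$ matrices, $p'=p/(p-1)$, and $\langle F\rangle_D$ for the mean of $F$ over $D$. For $z\in\partial\Omega$ let
$$\mathcal N_qF(z)=\sup_{r>0}\langle|F|^q\rangle_{\Omega\cap B_r(z)}^{1/q}. \tag{2.1}$$
This function dominates the usual averaged nontangential maximal function. We use $\|F\|^q_{L^{q,\infty}}=\sup_{t>0}t^q|\{|F|>t\}|$.

Fix $\delta\ge0$ and put $\gamma=\min\{p,p'\}\in(1,2]$. For $A\in\mathbb S$ define
$$V(A)=(\delta+|A|)^{\frac{p-2}2}A,\qquad\varphi_A(t)=\int_0^t(\delta+|A|+s)^{p-2}s\,ds,\qquad\varphi=\varphi_0 .$$
The following facts hold with constants independent of $\delta$, $A$ and $B$, see [6, 7]. The function $\varphi_A$ and its convex conjugate $\varphi_A^*$ are doubling, and
$$\varphi_A(t)\simeq(\delta+|A|+t)^{p-2}t^2,\qquad\varphi_A^*(t)\simeq\big((\delta+|A|)^{p-1}+t\big)^{p'-2}t^2. \tag{2.2}$$
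Moreover, $|V(A)-V(B)|^2\simeq\varphi_A(|A-B|)$. For $0<\lambda\le1$ and $\epsilon>0$,
$$\varphi_A(\lambda t)\le C\lambda^\gamma\varphi_A(t),\qquad\varphi_B(t)\le C_\epsilon\varphi_A(t)+\epsilon|V(A)-V(B)|^2. \tag{2.3}$$
Both inequalities in (2.3) also hold for the conjugate functions.

**Theorem 2.1** (Korn and Nečas inequalities, [8, Section 6]). *Let $D$ have diameter $r$ and be a bi-Lipschitz image of a ball. The following estimates hold with constants depending only on $n$, $p$ and the scale invariant bi-Lipschitz constant.*

*(i) For $w\in W^{1,p}(D)$ there is an infinitesimal rigid motion $R$ with*
$$\int_D\varphi_A\big(|\nabla(w-R)|+|w-R|/r\big)\le C\int_D\varphi_A(|\varepsilon w|).$$

*(ii) If $\pi,F,f\in L^{p'}(D)$ and $\nabla\pi=\operatorname{div}F+f$, then*
$$\int_D\varphi_A^*\big(|\pi-\langle\pi\rangle_D|\big)\le C\int_D\varphi_A^*\big(|F|+r|f|\big).$$

Part (ii) is the dual form of the estimate for the divergence equation in [8]. In (i) one may take $R=0$ if $w$ vanishes on a ball in $D$ of radius comparable to $r$.

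Next let $g:\mathbb R^{n-1}\to\mathbb R$ be $L$-Lipschitz with $L\ge1$. Put $d(x)=x_n-g(x')$ and $z(y)=(y,g(y))$. We denote balls in $\mathbb R^{n-1}$ by $\Delta(y,r)$ and set
$$Z(y,r)=\{x:\ x'\in\Delta(y,r),\ 0<d(x)<2Lr\}.$$

**Theorem 2.2** (Adapted distance, see [4]). *There is $\varrho\in C^\infty(\{d>0\})$ such that, for all $y$ and $r$,*
$$\varrho\simeq d,\qquad\partial_n\varrho\ge c,\qquad|\nabla\varrho|+d|\nabla^2\varrho|\le C,\qquad\int_{Z(y,r)}d\,|\nabla^2\varrho|^2\le Cr^{n-1}.$$

One obtains $\varrho(x',\cdot)$ by inverting $t\mapsto Ct+(\zeta_t*g)(x')$, where $\zeta$ is a mollifier. We measure flatness by
$$\alpha(y,r)^2=r^{-n}\int_{Z(y,r)}d^2|\nabla^2\varrho|^2\le C .$$
Let $N=\langle\nabla\varrho\rangle_{Z(y,r)}$, so that $c\le N_n\le|N|\le C$. Hardy's inequality in the variable $d$ and Poincaré's inequality on the upper half of $Z(y,r)$ give
$$r^{-n}\int_{Z(y,r)}|\nabla\varrho-N|^2\le C\alpha^2. \tag{2.4}$$
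Let $l$ be the affine function with gradient $N$ and the same mean as $\varrho$, and let $\{l=0\}$ be the graph of $g_0$. The trace inequality for $\varrho-l$ gives the first of the estimates
$$\|g-g_0\|_{L^1(\Delta(y,r))}\le C\alpha r^n,\qquad\|g-g_0\|_{L^\infty(\Delta(y,r))}\le C\alpha^{1/n}r. \tag{2.5}$$
The second follows from the first, because $g-g_0$ is Lipschitz.

## 3 Assumptions on the potential $\Phi$

Let $\Phi\in C^1(\mathbb S)$ and $S=D\Phi$ satisfy $\Phi(0)=0$ and $S(0)=0$. We assume that, for some $\Lambda\ge1$ and all $A,B\in\mathbb S$,

- **(S1)** $\ (S(A)-S(B)):(A-B)\ge\Lambda^{-1}(\delta+|A|+|B|)^{p-2}|A-B|^2$,
- **(S2)** $\ |S(A)-S(B)|\le\Lambda(\delta+|A|+|B|)^{p-2}|A-B|$.

By (2.2) these conditions imply
$$\begin{aligned}|V(A)-V(B)|^2&\simeq(S(A)-S(B)):(A-B)\simeq\varphi_A^*(|S(A)-S(B)|)\\&\simeq\Phi(B)-\Phi(A)-S(A):(B-A).\end{aligned} \tag{3.1}$$

**Remark 3.1** (Isotropic fluids). The laws $S(A)=(\delta+|A|)^{p-2}A$ and $S(A)=(\delta^2+|A|^2)^{(p-2)/2}A$ satisfy (S1) and (S2).

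**Remark 3.2** (A bimodular law). For $0<\beta<1$ let
$$\Phi_\beta(A)=\tfrac1p\Big(|A|^2-2(1-\beta^2)\min\{A_{12},0\}^2\Big)^{p/2}. \tag{3.2}$$
This material is softer for one sense of shear than for the other. The function $\Phi_\beta$ is of class $C^1$. On each half space $\{\pm A_{12}>0\}$ it is a power of a positive definite quadratic form, so its Hessian is comparable to $|A|^{p-2}$ times the identity. Integration along segments gives (S1) and (S2) with $\delta=0$.

## 4 Boundary regularity on Lipschitz domains

This section is devoted to the following theorem. We write $\mathsf V=V(\varepsilon u)$, extended by zero, and $\mathsf T=S(\varepsilon u)-\pi I$. The outer unit normal is $\nu$.

**Theorem 4.1.** *Let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz domain, let $1<p<\infty$, and assume (S1) and (S2). Let $f\in L^{p'}(\Omega)$, and let $(u,\pi)\in W^{1,p}(\Omega)\times L^{p'}(\Omega)$ be a weak solution of (1.1) with $u=0$ on $\partial\Omega\cap U$, where $U$ is open. Put*
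$$K=\delta^p+\int_\Omega|\nabla u|^p+|\pi|^{p'}+|f|^{p'}dx .$$
*For every compact $\Gamma\subset\partial\Omega\cap U$ the following assertions hold, with $C=C(n,p,\Lambda,\Omega,U,\Gamma)$.*

*(a) On a neighbourhood $U'$ of $\Gamma$ we have $\int_{U'}|\mathsf V(x+h)-\mathsf V(x)|^2dx\le CK|h|$ for small $h$.*

*(b) $\|\mathcal N_p(\nabla u)\|^p_{L^{p,\infty}(\Gamma)}+\|\mathcal N_{p'}(\pi)\|^{p'}_{L^{p',\infty}(\Gamma)}\le CK$.*

*(c) For almost every $z\in\partial\Omega\cap U$ there are $b(z)\perp\nu(z)$ and $\pi_0(z)\in\mathbb R$ with*
$$\lim_{r\to0}\big\langle|\nabla u-b(z)\otimes\nu(z)|^p+|\pi-\pi_0(z)|^{p'}\big\rangle_{\Omega\cap B_r(z)}=0 .$$
*Moreover, $\|b\|^p_{L^p(\Gamma)}+\|\pi_0\|^{p'}_{L^{p',\infty}(\Gamma)}\le CK$.*

*(d) For all $\xi\in C_c^\infty(U;\mathbb R^n)$,*
$$\int_\Omega\mathsf T:\nabla\xi-f\cdot\xi\,dx=\int_{\partial\Omega}\big(S(\operatorname{sym}(b\otimes\nu))\nu-\pi_0\nu\big)\cdot\xi\,d\mathcal H^{n-1}.$$

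If $u\in W_0^{1,p}(\Omega)$ and $\langle\pi\rangle_\Omega=0$, one may take $\Gamma=\partial\Omega$. In that case the energy estimate gives $K\le C(\delta^p+\|f\|_{L^{p'}}^{p'})$.

The proof is given in Section 4.3, after two subsections of preparation.

### 4.1 Inner variations and a boundary layer estimate

For $\eta\in C_c^\infty(B_1)$ and small $h\in\mathbb R^n$ put $X=\eta h$, $\tau(x)=x-X(x)$ and $M_X=\nabla X-(\operatorname{div}X)I$. Then $\det\nabla\tau=1-\operatorname{div}X$, and $I+M_X$ is the adjugate of $\nabla\tau$. Hence the Piola transform
$$w_h=(I+M_X)\,w\circ\tau$$
of a solenoidal field $w$ is solenoidal. It equals $w$ outside $\operatorname{supp}\eta$ and $w(\cdot-h)$ in the interior of $\{\eta=1\}$. As $t\to0$, the quotient $(w_{th}-w)/t$ converges in $L^p$ to $\dot w_X=M_Xw-(\nabla w)X$.

**Lemma 4.2.** *Let $A\in\mathbb S$ and $\Psi(D)=\Phi(A+D)-\Phi(A)-S(A):D$. For $w\in W^{1,p}(B_1)$ put $\mathcal H=\int_{B_1}\varphi_A(|\nabla w|+|w|)$ and*
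$$\mathcal L(X)=\int_{B_1}\Psi(\varepsilon w)\operatorname{div}X+D\Psi(\varepsilon w):\big(\nabla(M_Xw)-\nabla w\nabla X\big).$$
*Then, for small $h$ and with constants depending on $\eta$ but not on $A$,*
$$\Big|\int_{B_1}\big(\Psi(\varepsilon w_h)-\Psi(\varepsilon w)\big)-\mathcal L(\eta h)\Big|\le C|h|^\gamma\mathcal H,\qquad|\mathcal L(\eta h)|\le C|h|\mathcal H,$$
$$\int_{B_1}\varphi_A\big(|\nabla w_h|+|w_h-w|/|h|\big)\le C\mathcal H .$$

*Proof.* Let $F=|\nabla w|+|w|$. After the substitution $y=\tau(x)$, the strain $\varepsilon w_h(x)$ becomes $\varepsilon w(y)+R(y)$, where
$$R=\operatorname{sym}\big(\nabla(M_Xw)-\nabla w\nabla X\big)+O(|h|^2F).$$
The volume element is $(1+\operatorname{div}X+O(|h|^2))\,dy$. By (3.1), (2.3) and (2.2),
$$0\le\Psi(\varepsilon w+R)-\Psi(\varepsilon w)-D\Psi(\varepsilon w):R\le C\varphi_{A+\varepsilon w}(|h|F)\le C|h|^\gamma\varphi_A(F).$$
In the last step we used $|\varepsilon w|\le F$. Since also $\Psi(\varepsilon w)+|D\Psi(\varepsilon w)|F\le C\varphi_A(F)$, the first two estimates follow. The third follows from the chain rule, the identity $w\circ\tau-w=-\int_0^1\nabla w(\cdot-tX)X\,dt$ and Jensen's inequality. ∎

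We now localize. After a rigid motion, a given point of $\Gamma$ is the origin and $\Omega\cap B_R=\{d>0\}\cap B_R$ with $B_R\subset U$. We extend $u$ and $f$ by zero to $B_R$.

Let $0\le\eta\in C_c^\infty(B_R)$ and $h_n\ge L|h'|$. Then $d(\tau(x))\le d(x)$, so $u_h$ vanishes outside $\Omega$. Thus $u_h-u$ is an admissible test function, and (3.1) gives
$$c\int|V(\varepsilon u_h)-\mathsf V|^2\le\int\Phi(\varepsilon u_h)-\Phi(\varepsilon u)-f\cdot(u_h-u). \tag{4.1}$$
Take $h=te_n$, divide by $t$ and let $t\downarrow0$. By Lemma 4.2 with $A=0$ and $w=u$, the linear functional
$$\mu(\eta)=\mathcal L(\eta e_n)-\int f\cdot\dot u_{\eta e_n}$$
is nonnegative on nonnegative $\eta$. It is therefore a Radon measure, and $\mu(B_{R/2})\le CK$.

Let $G=\varphi(|\nabla u|)+\varphi^*(|f|)$. Let $\mathfrak m$ be the image of the restriction of $\mu+G\,dx$ to $B_{R/2}$ under $x\mapsto x'$. Its total mass is at most $CK$.

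Put $r_0=\min\{1,R/(40L)\}$. For $|y|<5r_0$ and $r\le r_0$ let $\Omega(y,r)=\Omega\cap B_r(z(y))$. Then $|\Omega(y,r)|\simeq r^n$, and the box $Z(y,r)$ lies between $\Omega(y,r)$ and $\Omega\cap B_{4Lr}(z(y))$. With $\mathsf V_{y,r}=\langle\mathsf V\rangle_{\Omega(y,r)}$ we define
$$a(y,r)=r^{-n}\int_{\Omega(y,r)}|\mathsf V|^2,\qquad E(y,r)=r^{-n}\int_{\Omega(y,r)}|\mathsf V-\mathsf V_{y,r}|^2,\qquad m(y,r)=\frac{\mathfrak m(\Delta(y,r))}{r^{n-1}} .$$
We have $a\le Cm/r$. If $\varphi(|A|)\le Ca$, then (2.3) yields
$$r^{-n}\int_{\Omega(y,r)}\varphi_A^*(r|f|)\le Cr^{\gamma-1}m. \tag{4.2}$$

In what follows $|y|<4r_0$, and $\theta>0$ is small. A hat denotes evaluation at $(\hat y,\theta r)$, and $\operatorname{Av}$ denotes the mean over $\hat y\in\Delta(y,r/8L)$. The sets $\Omega(\hat y,\theta r)$ lie in $\Omega(y,r/2)\cap\{d<2L\theta r\}$. If $D$ is any set containing all of them, Fubini's theorem gives
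$$\operatorname{Av}\Big((\theta r)^{-n}\int_{\Omega(\hat y,\theta r)}F\Big)\le\frac C{\theta r^n}\int_DF\qquad\text{for }F\ge0. \tag{4.3}$$
Until $\theta$ is fixed in Corollary 4.5, the constants $C$ do not depend on it.

**Lemma 4.3.** *For all small $\theta$ we have $\operatorname{Av}\hat a\le C\theta^{\gamma-1}a+Cm$. Moreover, $a\le C(E+m)$.*

*Proof.* Use (4.1) with $h=2L\theta re_n$ and a standard cut-off function $\eta$ of $B_r(z(y))$ that equals one on $B_{r/2}(z(y))$. Then $u_h=0$ on $D=\Omega(y,r/2)\cap\{d<2L\theta r\}$. The rescaled Lemma 4.2, Theorem 2.1(i) and Young's inequality give
$$\int_D|\mathsf V|^2\le C\theta^\gamma r^na+C\theta r\Big(\mu(\eta)+\int_{\Omega(y,r)}G\Big)\le Cr^n(\theta^\gamma a+\theta m).$$
The first claim follows from (4.3).

Next, $|\mathsf V_{y,r}|^2\le C\hat a+C\theta^{-n}E$ for every $\hat y$. Hence $a\le C\theta^{\gamma-1}a+Cm+C\theta^{-n}E$. The second claim follows on choosing one small value of $\theta$. ∎

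### 4.2 Decay of the excess in the mean

**Lemma 4.4.** *There is $\sigma=\sigma(p)>0$ with the following property. For every small $\theta$ there is $C_\theta$ such that, with $\mathcal E=E+C_\theta(\alpha^2a+r^{\gamma-1}m)$,*
$$\operatorname{Av}|\mathsf V_{\hat y,\theta r}-\mathsf V_{y,r}|^2\le C\mathcal E,\qquad\operatorname{Av}\hat E\le C\theta^\sigma\mathcal E. \tag{4.4}$$

*Proof.* Both left hand sides are at most $C\theta^{-n}a$. We may therefore assume that $\alpha$ is as small as we wish in terms of $\theta$.

We rescale $B_r(z(y))$ to $B_1$ without changing the size of gradients, so that $f$ is multiplied by $r$. We then rotate so that $N=|N|e_n$. Conditions (S1) and (S2) are invariant under rotations. The former vertical direction becomes a unit vector $e$ with $e\cdot e_n\ge c$. Write $\Omega_1=\Omega\cap B_1$ and $H=\{l>0\}$. By (2.5),
$$B_1\cap\{x_n>\theta^2\}\subset\Omega_1\subset\{x_n>-\theta^2\},\qquad|(\Omega\,\triangle\,H)\cap B_1|\le C\alpha. \tag{4.5}$$

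*Step 1: Approximation by a shear flow.* Define $A_0$ by $V(A_0)=\mathsf V_{y,r}$. This matrix is trace free. Choose $\chi\in C_c^\infty(B_1)$ with bounded $C^2$-norm and $\int_{\partial H}\partial_n\chi=-1$. For a unit vector $\mathsf t\perp e_n$, the field
$$\Sigma=\partial_n^2\chi\ \mathsf t\otimes\mathsf t-\partial_n\partial_{\mathsf t}\chi\,(\mathsf t\otimes e_n+e_n\otimes\mathsf t)+\partial_{\mathsf t}^2\chi\ e_n\otimes e_n$$
is symmetric and divergence free, and $\int_H\Sigma=\mathsf t\otimes\mathsf t$. Since $u$ vanishes outside $\Omega$, we have $\int_{\Omega_1}\varepsilon u:\Sigma=0$. Therefore
$$|A_0\mathsf t\cdot\mathsf t|\le C\int_{\Omega_1}|\varepsilon u-A_0|+C\alpha|A_0| .$$
Let $b$ be twice the component of $A_0e_n$ orthogonal to $e_n$, and put $A=\operatorname{sym}(b\otimes e_n)$. As $A_0$ is trace free, the same bound holds for $|A-A_0|$. Jensen's inequality and (2.2) now give
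$$\int_{\Omega_1}|\mathsf V-V(A)|^2\le C(E+\alpha^2a),\qquad\varphi(|A|)\le Ca. \tag{4.6}$$

Let $J=|N|^{-2}(b\otimes e_n-e_n\otimes b)$ and $v=\varrho\,J\nabla\varrho$. This field is Lipschitz and vanishes on $\partial\Omega$. It is solenoidal because $J$ is skew. Since $JN\otimes N=b\otimes e_n$,
$$|\varepsilon v-A|\le C|A|\big(|\nabla\varrho-N|+d|\nabla^2\varrho|\big).$$
By (2.2) and (2.4) this implies $\int_{\Omega_1}\varphi_A(|\varepsilon v-A|)\le C\alpha^2a$.

Let $w=u-v$ in $\Omega_1$ and $w=0$ elsewhere in $B_1$. Put $\mathsf U[w]=V(A+\varepsilon w)$. Theorem 2.1(i) and (4.6) show that $\mathcal H\le C\mathcal E$. If $C_\theta$ is large enough, then (2.3) with $\epsilon\simeq\theta^2$ and (4.2) give
$$\int_{\Omega_1}|\mathsf U[w]-\mathsf V|^2+\varphi_A^*(|f|)\le C\theta^2\mathcal E. \tag{4.7}$$

*Step 2: Difference estimates.* Let $w^\circ$ be solenoidal, vanish outside $\Omega$, and agree with $w$ near $\partial B_1$. Put $\xi=w^\circ-w$. The weak formulation gives
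$$\int_{B_1}D\Psi(\varepsilon w):\varepsilon\xi=\int_{\Omega_1}\big(S(A+\varepsilon w)-S(\varepsilon u)\big):\varepsilon\xi+f\cdot\xi .$$
We apply Young's inequality with $\varphi_{A+\varepsilon w}$ to the first term and with $\varphi_A$ to the second. By (3.1) and (4.7),
$$c\int_{B_1}|\mathsf U[w^\circ]-\mathsf U[w]|^2\le\int_{B_1}\big(\Psi(\varepsilon w^\circ)-\Psi(\varepsilon w)+\varphi_A(|\xi|)\big)+C\theta^2\mathcal E. \tag{4.8}$$

First we move $w$ away from the rough boundary. Let $\tilde w$ be the variation of $w$ with $h=2\theta^2e/(e\cdot e_n)$ and a cut-off function equal to one on $B_{7/8}$. It vanishes outside $\Omega$ and, by (4.5), on $B_{7/8}\cap\{x_n<\theta^2\}$. Lemma 4.2 shows that the right hand side of (4.8) is at most $C\theta^2\mathcal E$ for $w^\circ=\tilde w$.

Next we vary $\tilde w$, using a cut-off function $\eta\in C_c^\infty(B_{7/8})$ equal to one on $B_{3/4}$. For every small $h$ with $h_n\ge0$, the field $\tilde w_h$ vanishes outside $\Omega$. Let $\tilde{\mathcal L}$ be the functional of Lemma 4.2 for $\tilde w$. Then
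$$c\int_{B_1}|\mathsf U[\tilde w_h]-\mathsf U[w]|^2\le\tilde{\mathcal L}(\eta h)+C(|h|^\gamma+\theta^2)\mathcal E .$$
If $h\perp e_n$, we add the inequalities for $h$ and $-h$, and the linear terms cancel. If $h=te_n$, we use that $\tilde w_h=0$ on $B_{3/4}\cap\{x_n<\theta^2+t\}$. Together with (4.7) and the estimate for $\tilde w$, we obtain for small $h\perp e_n$ and small $t\ge0$
$$\int_{B_{3/4}\cap\{x_n>\theta^2\}}|\mathsf V(x-h)-\mathsf V(x)|^2\le C(|h|^\gamma+\theta^2)\mathcal E, \tag{4.9}$$
$$\int_{\Omega\cap B_{3/4}\cap\{x_n<\theta^2+t\}}|\mathsf V-V(A)|^2\le C(t+\theta^2)\mathcal E. \tag{4.10}$$
The sets $\Omega(\hat y,\theta)$ lie in $B_{1/2}\cap\{x_n<\theta^2+\theta\}$. Hence (4.10), (4.3) and (4.6) prove the first inequality in (4.4).

*Step 3: Oscillation in the normal direction.* Put $\rho=\theta^{2/(1+\gamma)}$, so that
$$\lambda:=\theta/\rho=\rho^\gamma/\theta=\theta^{(\gamma-1)/(\gamma+1)}.$$
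Let $Q'\subset\mathbb R^{n-1}$ be a cube of side $\rho$ whose centre has norm at most $1/2$. Define
$$Q=Q'\times(\theta^2,\theta^2+\rho),\qquad P=Q'\times(\theta^2,\theta^2+\theta),$$
$$e_Q=\big\langle|\mathsf V-V(A)|^2+\varphi_A^*(|f|)\big\rangle_Q,\qquad e_P=\big\langle|\mathsf V-V(A)|^2\big\rangle_P .$$
Choose $0\le\zeta\in C_c^\infty(Q')$ with integral one, $\zeta\ge c\rho^{1-n}$ on $\frac12Q'$, and $\zeta+\rho|\nabla\zeta|\le C\rho^{1-n}$. Write $\overline F(t)=\int\zeta(x')F(x',t)\,dx'$.

For $i,j<n$ and arbitrary constant matrices $F_0$ and $\mathsf T_0$,
$$\frac d{dt}\overline{\partial_ju_i}=-\int\partial_j\zeta\,(\nabla u-F_0)_{in}\,dx',\qquad\frac d{dt}\overline{S_{in}}=\sum_{k<n}\int\partial_k\zeta\,(\mathsf T-\mathsf T_0)_{ik}\,dx'-\overline{f_i}.$$
Here $S=S(\varepsilon u)$. Take $F_0$ from Theorem 2.1(i), applied to $u-Ax$ on $Q$, and take $\mathsf T_0=S(A)-\langle\pi\rangle_QI$.

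Let $o_1$ and $o_2$ be the largest oscillations on $(\theta^2,\theta^2+\theta)$ of the functions $\overline{\partial_ju_i}$ and $\overline{S_{in}}$, respectively. Then
$$o_1\le C\lambda\langle|\nabla u-F_0|\rangle_P,\qquad o_2\le C\lambda\langle|\mathsf T-\mathsf T_0|+|f|\rangle_P .$$
Since $|P|=\lambda|Q|$, Jensen's inequality, (2.3) and Theorem 2.1 give
$$\varphi_A(o_1)+\varphi_A^*(o_2)\le C\lambda^{\gamma-1}e_Q. \tag{4.11}$$

For $t,\tilde t\in(\theta^2,\theta^2+\theta)$, with $x=(x',t)$ and $\tilde x=(\tilde x',\tilde t)$, set
$$I(t,\tilde t)=\iint\zeta(x')\zeta(\tilde x')\,(S(x)-S(\tilde x)):(\varepsilon u(x)-\varepsilon u(\tilde x))\,dx'd\tilde x'.$$
Expanding the product gives
$$I(t,\tilde t)=\tfrac12I(t,t)+\tfrac12I(\tilde t,\tilde t)+\big(\overline S(t)-\overline S(\tilde t)\big):\big(\overline{\varepsilon u}(t)-\overline{\varepsilon u}(\tilde t)\big).$$
In the last term, each summand has a factor that is bounded by $Co_1$ or by $o_2$. For the entry $(n,n)$ this follows from $\operatorname{div}u=0$. The mean of this term over $t$ and $\tilde t$ is therefore at most
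$$Co_1\langle|S-S(A)|\rangle_P+Co_2\langle|\varepsilon u-A|\rangle_P .$$
We use $o_1s\le\epsilon^{-1}\varphi_A(o_1)+C\epsilon^{\gamma-1}\varphi_A^*(s)$ and the conjugate inequality, with $\epsilon=\lambda^{(\gamma-1)/2}$. By (4.11), the mean is at most $C\lambda^{\sigma_1}(e_Q+e_P)$, where $\sigma_1=(\gamma-1)^2/2$.

Let $P'=\frac12Q'\times(\theta^2,\theta^2+\theta)$. By (3.1) we arrive at
$$\big\langle|\mathsf V-\langle\mathsf V\rangle_{P'}|^2\big\rangle_{P'}\le C\lambda^{\sigma_1}(e_Q+e_P)+\frac C{\rho^{n-1}}\int_{h\perp e_n,\,|h|<n\rho}\big\langle|\mathsf V(\cdot-h)-\mathsf V|^2\big\rangle_P\,dh. \tag{4.12}$$

*Step 4: Summation.* Let the centre of $Q'$ run through the points of $\frac\rho4\mathbb Z^{n-1}$ of norm at most $1/2$. These cubes have bounded overlap. By (4.10) and (4.7),
$$\sum\rho^{n-1}(e_Q+e_P)\le C\mathcal E .$$
Multiply (4.12) by $\theta\rho^{n-1}$, sum, and use (4.9). The result is
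$$\sum\int_{P'}|\mathsf V-\langle\mathsf V\rangle_{P'}|^2\le C(\theta\lambda^{\sigma_1}+\rho^\gamma+\theta^2)\mathcal E .$$
We may enlarge each $P'$ by the part of $\Omega\cap B_{3/4}$ that lies below it. By (4.5), (4.10) with $t=0$, and $|\langle\mathsf V\rangle_{P'}-V(A)|^2\le Ce_P$, this adds at most $C\theta^2\mathcal E$ to the sum.

For small $\theta$, every $\Omega(\hat y,\theta)$ is contained in one of the enlarged sets. Hence (4.3) gives $\operatorname{Av}\hat E\le C(\lambda^{\sigma_1}+\lambda+\theta)\mathcal E$, which proves the second inequality. ∎

The pressure will require a weighted excess. Put
$$\kappa=\min\{1,2/p'\},\qquad W=E\,a^{\kappa-1},\qquad\omega=\alpha^2+r^{\kappa(\gamma-1)},$$
with $W=0$ if $a=0$.

**Corollary 4.5.** *One can fix $\theta\le1/4$ and $q>1$ such that*
$$\operatorname{Av}\hat E^q\le\tfrac12E^q+C\omega m^q,\qquad\operatorname{Av}\hat W\le\tfrac12W+C\omega(a+m)^\kappa. \tag{4.13}$$

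*Proof.* Let $\theta$ be small. If $C_\theta\alpha^2\le1$, we insert $a\le C(E+m)$ into Lemma 4.4. Otherwise we use $\hat E\le\hat a$, both parts of Lemma 4.3, and $1\le C_\theta\alpha^2$. In either case
$$\operatorname{Av}\hat E\le\tfrac14E+C'_\theta\,\omega m .$$
Since $\hat E\le\theta^{-n}E$, the first claim follows from Young's inequality if $q$ is defined by $\theta^{-n(q-1)}=3/2$.

For the second claim let $\hat D=|\mathsf V_{\hat y,\theta r}-\mathsf V_{y,r}|^2$. From $a\le C(\hat a+E+\hat D)$ and $\hat E\le\hat a$ we get
$$a^{1-\kappa}\hat W\le C\hat E+C\hat E^\kappa(E+\hat D)^{1-\kappa}.$$
Hölder's inequality and (4.4) yield $\operatorname{Av}\hat W\le C\theta^{\sigma\kappa}\mathcal E\,a^{\kappa-1}$. For small $\theta$ this proves the claim when $r^{\gamma-1}m\le a$. In the opposite case,
$$\hat W\le\hat a^\kappa\le(\theta^{-n}r^{\gamma-1}m)^\kappa. \qquad∎$$

### 4.3 Proof of Theorem 4.1

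By compactness and a partition of unity, it suffices to work near the origin of the chart. Put $r_k=\theta^kr_0$. An index $k$ denotes evaluation at $(y,r_k)$.

**The Nikol'skii estimate.** Apply (4.1) and Lemma 4.2 with $\eta=1$ on $B_{R/2}$. This gives (a) for translations by $-h$, where $h$ lies in the cone $h_n\ge L|h'|$. Every vector is the difference of two vectors of comparable length from this cone. Thus (a) holds for all small $h$.

**Summation over scales.** Theorem 2.2 and Fubini's theorem give the Carleson estimate
$$\sum_{k\ge j}\int_{\Delta(y_0,2r_j)}\omega_k\,dy\le Cr_j^{n-1}. \tag{4.14}$$
For $F\subset\Delta(0,2r_0)$ let $F_k=\{\operatorname{dist}(\cdot,F)<r_k\}$. If $\hat y\in F_{k+1}$, then $\Delta(\hat y,r_k/8L)\subset F_k$. Suppose that nonnegative bounded functions satisfy $\operatorname{Av}X_{k+1}\le\frac12X_k+Y_k$. Integrating over $F_k$ and summing, we find
$$\sum_{k\ge j}\int_{F_k}X_k\le2\int_{F_j}X_j+2\sum_{k\ge j}\int_{F_k}Y_k. \tag{4.15}$$

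**The velocity gradient.** Let $\mathsf M(y)=\sup_{r>0}r^{1-n}\mathfrak m(\Delta(y,r))$. The maximal theorem gives $|\{\mathsf M>\lambda\}|\le CK/\lambda$. We also have
$$\sum_k\int_{\{|y|<3r_0,\ m_k>t\}}\omega_k\,dy\le CK/t. \tag{4.16}$$
Indeed, among the balls $\Delta(y,r_k)$ with $m_k(y)>t$ we can select a disjoint family such that each ball meets a selected one of at least the same radius. Applying (4.14) to the selected balls gives (4.16).

Take $F=\Delta(0,2r_0)\cap\{\mathsf M\le\lambda\}$. Then $m_k\le C\lambda$ on $F_k$. Moreover, $E_0^q\le C\omega_0m_0^q$, because $r_0$ is fixed. By (4.13), (4.15) and (4.16),
$$\sum_k\int_FE_k^q\le C\sum_k\int_{F_k}\omega_km_k^q\le C\int_0^{C\lambda}t^{q-1}\frac Kt\,dt\le C\lambda^{q-1}K .$$
Hence $|\{y\in F:\sup_kE_k>\lambda\}|\le CK/\lambda$.

On $\Delta(0,2r_0)$ define
$$\mathsf H=K+\mathsf M+\sup_{r\le r_0}a(\cdot,r).$$
Since $a_k\le C(E_k+m_k)$, we conclude that
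$$|\{\mathsf H>\lambda\}|\le CK/\lambda. \tag{4.17}$$
Korn's inequality gives $\mathcal N_p(\nabla u)(z(y))^p\le C\mathsf H(y)$. This proves the first half of (b).

Now let $F\subset\Delta(y_0,r_j)\cap\{\mathsf H\le\lambda\}$. Then $a_k+m_k\le C\lambda$ on $F_k$. The second inequality in (4.13), together with (4.14) and (4.15), yields
$$\sum_{k\ge j}\int_F\big(\lambda^{-\kappa}W_k+\omega_k\big)\,dy\le Cr_j^{n-1}. \tag{4.18}$$
In particular, $W_k$, $E_k$ and $\omega_k$ tend to zero almost everywhere.

**Oscillation of the stress.** Put $Z_k=Z(y,r_k/4L)\subset\Omega(y,r_k)$, and define
$$V(A_k)=\mathsf V_{y,r_k},\qquad\pi_k=\langle\pi\rangle_{Z_k},\qquad\mathsf T_k=S(A_k)-\pi_kI,\qquad o_k=\langle|\mathsf T-\mathsf T_k|+r_k|f|\rangle_{Z_k}.$$
By Theorem 2.1(ii), (3.1) and (4.2),
$$\big\langle\varphi_{A_k}^*(|\mathsf T-\mathsf T_k|+r_k|f|)\big\rangle_{Z_k}\le Ce_k,\qquad e_k:=E_k+r_k^{\gamma-1}m_k. \tag{4.19}$$
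Suppose that $\mathsf H(y)\le\lambda$. Then $(\delta+|A_k|)^{p-1}+o_k\le C\lambda^{1/p'}$. We claim that
$$o_k^2\le C\lambda^{2/p'}\big(\lambda^{-\kappa}W_k+\omega_k\big). \tag{4.20}$$
If $p\ge2$, then $\kappa=1$, and (2.2) gives $o_k^2\le C\lambda^{2/p'-1}e_k$. This is (4.20).

If $p<2$, then $\kappa=2/p'$, and (2.2) gives both $o_k^{p'}\le Ce_k$ and $(\delta+|A_k|)^{2-p}o_k^2\le Ce_k$. Since $2-p=p(1-\kappa)$ and $a_k\le C(E_k+\varphi(|A_k|))$, we obtain
$$o_k^2\le Ce_k(e_k+a_k)^{\kappa-1}\le CW_k+C(r_k^{\gamma-1}\lambda)^\kappa,$$
which is again (4.20).

**The traction and the pressure.** Define a vector valued distribution $\mathbf t$ on $\Delta(0,4r_0)$ by
$$\mathbf t(\zeta)=\int_\Omega\mathsf T\nabla\tilde\zeta-f\tilde\zeta\,dx .$$
Here $\tilde\zeta$ is any Lipschitz function with compact support in $B_R$ and $\tilde\zeta(z(y))=\zeta(y)$. By (1.1), the choice of $\tilde\zeta$ does not matter.

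Let $\mathbf N=(\nabla g,-1)$. Suppose that $\zeta$ is supported in $\Delta(y,r_k/4L)$ and $|\zeta|+r_k|\nabla\zeta|\le Cr_k^{1-n}$. Taking $\tilde\zeta=\zeta(x')(1-2d/r_k)^+$ and using the divergence theorem, we get
$$\Big|\mathbf t(\zeta)-\mathsf T_k\int\zeta\,\mathbf N\Big|\le Co_k. \tag{4.21}$$

Choose a real radial function $\chi\in C_c^\infty(\Delta(0,1))$ of mean zero, normalized for Calderón's reproducing formula. Let $Q_0$ be the cube centred at $0$ with side $\ell_0=r_0/(8Ln)$. For a dyadic cube $Q\subset Q_0$ of side $\ell$, let $k=k(Q)$ be the largest index with $r_k\ge8Ln\ell$. Put
$$D_i(Q)=\sup\{|\chi_r*\mathbf t_i(\tilde y)|:\ \tilde y\in Q,\ \ell/2\le r\le\ell\}.$$
The last component of $\chi_r*\mathbf N$ vanishes. By (2.5), the other components are bounded on $Q$ by $C\alpha_k(y)$, for any $y\in Q$. Thus (4.21) implies, for every $y\in Q$,
$$D_n(Q)\le C\big(o_k+|S(A_k)|\alpha_k\big),\qquad D_i(Q)\le C\big(o_k+|\mathsf T_k|\alpha_k\big). \tag{4.22}$$
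The pressure $\pi_k$ does not occur in the first bound. By (4.18) and (4.20), every dyadic cube $Q_1\subset Q_0$ satisfies
$$\sum_{Q\subset Q_1}D_n(Q)^2\,|Q\cap\{\mathsf H\le\lambda\}|\le C\lambda^{2/p'}|Q_1|. \tag{4.23}$$

We use a standard good-$\lambda$ argument. Let $\mathcal S^2=\sum_QD_n(Q)^2\mathbf 1_Q$, at first with finitely many generations of cubes. The set $\{\mathcal S>t\}$ is the union of the maximal cubes $Q_1$ with $\sum_{Q\supset Q_1}D_n(Q)^2>t^2$. On $Q_1\cap\{\mathcal S>2t\}$ we have $\sum_{Q\subset Q_1}D_n(Q)^2\mathbf 1_Q>3t^2$. Hence (4.23) gives
$$|\{\mathcal S>2t,\ \mathsf H\le(\epsilon t)^{p'}\}|\le C\epsilon^2|\{\mathcal S>t\}| .$$
For small $\epsilon$, this and (4.17) imply $\|\mathcal S\|^{p'}_{L^{p',\infty}}\le CK$. The bound passes to the full sum by monotone convergence.

For $\zeta\in C_c^\infty(\frac12Q_0)$, Calderón's formula reads
$$\zeta=\chi_0*\zeta+\int_0^{\ell_0/16}\chi_r*\chi_r*\zeta\,\frac{dr}r,$$
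where $\chi_0$ is smooth and supported in $\{|y|\le\ell_0/8\}$. The Littlewood–Paley function $\mathcal G\zeta=(\int_0^\infty|\chi_r*\zeta|^2dr/r)^{1/2}$ is bounded on $L^s$ for $1<s<\infty$ [19]. By interpolation it is bounded on the Lorentz space $L^{p,1}$. Consequently,
$$|\mathbf t_n(\zeta)|\le CK^{1/p'}\|\zeta\|_{L^1}+\int_{Q_0}\mathcal S\,\mathcal G\zeta\le CK^{1/p'}\|\zeta\|_{L^{p,1}} .$$
By duality, $\mathbf t_n\in L^{p',\infty}(\frac12Q_0)$.

Now take $\zeta\ge0$ with integral one in (4.21). The $n$-th component shows that, on $\frac14Q_0$,
$$\sup_k|\pi_k|\le C\mathcal M\big(\mathbf t_n\mathbf 1_{\frac12Q_0}\big)+C\mathsf H^{1/p'},$$
where $\mathcal M$ is the Hardy–Littlewood maximal operator. For the finitely many large scales we used $|\pi_k|^{p'}\le CK$. In addition, (4.19) gives $\langle|\pi-\pi_k|^{p'}\rangle_{Z_k}\le C\mathsf H$. Since $\mathcal M$ is bounded on $L^{p',\infty}$, the proof of (b) is complete.

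We repeat the argument on $\frac14Q_0$, with the second bound in (4.22) and with $\mathsf H+\sup_k|\pi_k|^{p'}$ in place of $\mathsf H$. It follows that all components of $\mathbf t$ belong to $L^{p',\infty}(\frac18Q_0)$.

**The boundary values.** Almost every $y\in\frac18Q_0$ has the following properties:

- $g$ is differentiable at $y$, and $y$ is a Lebesgue point of $\mathbf t$ and $\nabla g$;
- the sequences $A_k$ and $\pi_k$ are bounded;
- $e_k\to0$ and $o_k\to0$.

Fix such a point. By (4.21), $\mathsf T_k\mathbf N(y)\to\mathbf t(y)$.

Let $(A,\pi_0)$ be a limit point of $(A_k,\pi_k)$, and put $u^k(x)=u(z(y)+r_kx)/r_k$. Along the corresponding subsequence,
$$\varepsilon u^k\to A\,\mathbf 1_{\{x\cdot\nu<0\}}\qquad\text{in }L^p(B_1).$$
All $u^k$ vanish on a fixed ball. By Korn's inequality they converge in $W^{1,p}(B_1)$. The limit is solenoidal, vanishes for $x\cdot\nu>0$, and is affine for $x\cdot\nu<0$. It therefore equals $b\min\{x\cdot\nu,0\}$ with $b\perp\nu$. Thus
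$$A=\operatorname{sym}(b\otimes\nu),\qquad S(A)\nu-\pi_0\nu=\mathbf t(y)/|\mathbf N(y)|. \tag{4.24}$$

Let $(\tilde b,\tilde\pi_0)$ belong to a second limit point. Subtract the two equations and multiply by $b-\tilde b$. This gives $(S(A)-S(\tilde A)):(A-\tilde A)=0$. By (S1) the two limit points agree, so the whole sequence converges.

Finally, (4.19) and (2.2) give $\langle|\pi-\pi_k|^{p'}\rangle_{Z_k}\to0$. Since $r_{k+1}/r_k$ is constant, the limit in (c) follows. The bound for $\pi_0$ follows from (b). The bound for $b$ follows from Fatou's lemma and Lemma 4.3, with $r=r_0$ and $\theta\to0$. Assertion (d) is (4.24). ∎

**Remark 4.6** (Convection). If $p>3n/(n+1)$, then $(\nabla u)u\in L^{p'}(\Omega)$ by Sobolev's embedding. In this range Theorem 4.1 applies to the steady generalized Navier–Stokes equations, with $f$ replaced by $f-(\nabla u)u$.

## 5 Sharpness at a re-entrant corner

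At a crack tip in a power-law material, the energy density behaves like $r^{-1}$ [12, 17]. We show that the same singularity can occur at a corner of a Lipschitz domain.

**Theorem 5.1.** *For every $p\in(1,\infty)$ there is $\beta_p\in(0,1]$, with $\beta_2=1$, for which the following holds. Let $\Phi=\Phi_\beta$ be given by (3.2) with $0<\beta<\beta_p$. Then there are an angle $\omega_0\in(180^\circ,360^\circ)$ and a weak solution of (1.1) with $f=0$ in the plane sector*
$$\Omega=\{re^{i\theta}:\ 0<r<1,\ |\theta|<\omega_0/2\}$$
*that vanishes on both straight sides. In every neighbourhood of the vertex,*
$$\mathcal N_p(\nabla u)\notin L^p(\partial\Omega),\qquad\pi_0\notin L^{p'}(\partial\Omega),\qquad V(\varepsilon u)\notin H^{1/2}(\Omega).$$

*Proof.* In this proof $\pi$ denotes the number, and the pressure is called $\Pi$. Put $s=1/p$, $s'=1/p'$ and $k_0=\max\{s,s'\}<1$.

We identify a trace free $D\in\mathbb S$ with the complex number $[D]=i(D_{11}+iD_{12})$. If $[D]=e_1+ie_2$, then $S(D)$ is trace free, and $[S(D)]$ is a positive multiple of
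$$\beta^2\max\{e_1,0\}+\min\{e_1,0\}+ie_2 .$$
For $\arg[D]=\vartheta$ we write $\arg[S(D)]=\mathsf n(\vartheta)-\pi/2$. The function $\mathsf n$ is increasing and Lipschitz, and $\mathsf n(\vartheta)>\vartheta$. With $\epsilon=\arctan\beta$,
$$\mathsf n(\vartheta)=\vartheta+\tfrac\pi2\ \text{ on }[\tfrac\pi2,\tfrac{3\pi}2],\qquad\mathsf n(\vartheta)<\vartheta+\tfrac\pi2\ \text{ on }(\tfrac{3\pi}2,2\pi),\qquad\mathsf n(2\pi-\epsilon)=2\pi+\epsilon. \tag{5.1}$$

*Step 1: An ordinary differential equation.* For $0<\xi<\pi$ and $k\ge0$ put
$$A=-\arg(s'+ke^{-i\xi}),\qquad B=\arg(s-ke^{-i\xi}).$$
Both angles vanish at $k=0$ and have positive derivatives in $k$. Moreover,
$$0\le B<\pi-\xi,\qquad k=\frac{s\sin B}{\sin(\xi+B)} .$$
For $\Theta\in[\pi,2\pi]$ consider the following equation for $k$:
$$\Theta+B=\mathsf n(\Theta-A). \tag{5.2}$$
Its left side increases with $k$, and its right side decreases. At $k=0$ the left side is smaller. At $k=k_0$ we have $A\ge\xi/2$ and $B\ge(\pi-\xi)/2$, so the left side is at least as large, by (5.1). If $\Theta-A<\pi/2$, this last statement follows from $\mathsf n(\Theta-A)\le\pi\le\Theta$.

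Hence (5.2) has a unique root $k(\xi,\Theta)\in(0,k_0]$, which is locally Lipschitz in $(\xi,\Theta)$. Extend it by $k(\xi,2\pi)$ for $\Theta>2\pi$. Since $k\le k_0<1$, Carathéodory's existence theorem, applied to $d\Theta/d\xi=-k/(1-k)$, gives a solution of
$$\Theta'(\theta)=2k,\qquad\xi=\Theta-2\theta,\qquad\Theta(0)=\pi .$$
Along this solution, $\xi$ decreases from $\pi$ to $0$. Let $\omega_0/2$ be the value of $\theta$ at which $\xi=0$. Then $\omega_0=\Theta(\omega_0/2)>\pi$.

*Step 2: The angle is less than $2\pi$.* If $p=2$, then $k\le1/2$ and hence $\omega_0\le2\pi$. Equality would force $k\equiv1/2$. In that case $A+B=\pi/2$, and $\Theta-A$ runs through $(\pi/2,2\pi)$. This contradicts (5.1) and (5.2).

For general $p$ put
$$Y=2\pi+\epsilon-\Theta,\qquad X=\xi+Y=2\pi+\epsilon-2\theta .$$
From $k\le k_0$ we get $Y\ge\pi-k_0(2\pi-X)$. Fix $X_0\in(0,\pi)$ such that $Y_0:=\pi-k_0(2\pi-X_0)>0$. Then $Y\ge Y_0$ while $X\ge X_0$.

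As long as $Y\ge2\epsilon$, (5.1) and (5.2) give $B\le Y$. The function $B\mapsto\sin B/\sin(\xi+B)$ is increasing. For $X\le X_0$ it follows that $k\le s\sin Y/\sin X$, and therefore
$$\frac d{d\theta}\log\frac{\tan(Y/2)}{\tan^s(X/2)}=-\frac{2k}{\sin Y}+\frac{2s}{\sin X}\ge0 .$$
Since $X>Y$, this yields
$$\tan^{s'}(Y/2)\ge\frac{\tan(Y_0/2)}{\tan^s(X_0/2)} .$$
Thus $Y\ge c_p$ for a constant $c_p>0$ that depends only on $p$. If $2\epsilon<c_p$, the condition $Y\ge2\epsilon$ persists, and $\omega_0<2\pi-\epsilon$.

*Step 3: The fields.* Let $h=\xi/2$. On $0<\theta<\omega_0/2$ choose positive solutions of
$$R'=-(s'+k)\cot h\,R,\qquad R_*'=(s+k)\tan h\,R_* .$$
Define the complex valued fields
$$u=r^{s'}R\,e^{i\Theta/2},\qquad v=r^sR_*\,e^{i\Theta/2}.$$
For $F=r^\lambda w(\theta)$ one has $2F_z=(\lambda-iw'/w)F/z$ and $2F_{\bar z}=(\lambda+iw'/w)F/\bar z$. This gives
$$2u_z=ir^{-s}(s'+k)\frac R{\sin h},\qquad2iu_{\bar z}=r^{-s}\mathsf e,\qquad\mathsf e=\frac R{\sin h}\big(s'e^{i\Theta}+ke^{2i\theta}\big),$$
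$$2v_z=r^{-s'}(s+k)\frac{R_*}{\cos h},\qquad2v_{\bar z}=r^{-s'}\mathsf m,\qquad\mathsf m=\frac{R_*}{\cos h}\big(se^{i\Theta}-ke^{2i\theta}\big).$$
As $u_z$ is imaginary, $u$ is solenoidal and $[\varepsilon u]=iu_{\bar z}$.

Define the real function $\Pi=-v_z$, and define the trace free field $\tilde S$ by $[\tilde S]=-iv_{\bar z}$. In complex notation,
$$\operatorname{div}\tilde S=-2v_{\bar zz}=\nabla\Pi .$$
We have $\arg\mathsf e=\Theta-A$ and $\arg\mathsf m=\Theta+B$. By (5.2) and homogeneity, $\tilde S=\varpi(\theta)S(\varepsilon u)$ with a positive, locally Lipschitz function $\varpi$.

We show that $\varpi$ is constant. Put $c=\cos\xi$ and $P=RR_*/(\sin h\cos h)$. Then $\operatorname{Im}(\mathsf m\bar{\mathsf e})=2kRR_*$. Using $(\log(R/\sin h))'=(s-2k)\cot h$, we compute
$$\begin{aligned}\operatorname{Im}(\mathsf m\bar{\mathsf e}')&=P\big\{sk'\sin\xi+k(s-2k)(1+c)+2k(k-ss'-sc+ks'c)\big\}\\&=sP\big\{k'\sin\xi+k(s-s'-c-2kc)\big\}=s\,(2kRR_*)' .\end{aligned}$$
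In other words,
$$\tilde S:\varepsilon u=\frac{kRR_*}r,\qquad\partial_\theta(\tilde S:\varepsilon u)=p\,\tilde S:\partial_\theta\varepsilon u .$$
By Euler's relation, the second identity reads $\partial_\theta(\varpi\,\Phi(\varepsilon u))=\varpi\,\partial_\theta\Phi(\varepsilon u)$. Hence $\varpi'=0$. We normalize $R_*$ so that $\varpi=1$.

*Step 4: The walls and the axis.* The function $R$ decreases and has a positive finite limit at $\theta=0$. The function $R_*$ increases and has a positive finite limit at $\theta=\omega_0/2$. Since $p\Phi(\varepsilon u)=kRR_*/r$, both $\mathsf e$ and $\mathsf m$ are bounded.

For $\xi\le\pi/2$ we have $|\mathsf e|\ge s'R/\sin h$. For $\xi\ge\pi/2$ we have $|\mathsf m|\ge sR_*/\cos h$. Consequently, $R/\sin h$ and $R_*/\cos h$ are bounded. It follows that $u$ and $v$ are Lipschitz in $\theta$ up to both end points. Moreover, $u=0$ for $\theta=\omega_0/2$, while for $\theta=0$ the field $u$ is imaginary and $v=0$.

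Extend the fields by $u(\bar z)=-\overline{u(z)}$ and $v(\bar z)=-\overline{v(z)}$. The extensions are continuous across the axis. The reflection conjugates $[\varepsilon u]$ and $[\tilde S]$, and $\Phi_\beta$ is invariant under conjugation. Thus (1.1) holds in the sense of distributions in the whole sector. Since $|\nabla u|^p+|\Pi|^{p'}\le C/r$, the pair $(u,\Pi)$ is a weak solution.

The gradient is nonzero and homogeneous of degree $-1/p$. Therefore $\mathcal N_p(\nabla u)(z)\ge c|z|^{-1/p}$ near the vertex. Near each wall, $\Pi$ has one sign and $|\Pi|\ge cr^{-1/p'}$, so the wall pressure is not in $L^{p'}$. Finally, $V(\varepsilon u)$ is homogeneous of degree $-1/2$. It does not belong to $L^4(\Omega)$, which contains $H^{1/2}(\Omega)$. ∎

**Remark 5.2.** Regarded as a plane flow in $\Omega\times(-1,1)^{n-2}$, this solution gives the same conclusions in every dimension. Hence $L^{p,\infty}$ and $L^{p',\infty}$ in Theorem 4.1(b) cannot be replaced by $L^p$ and $L^{p'}$, and the Nikol'skii estimate (a) cannot be improved to $H^{1/2}$. For $p=2$ and $\beta$ close to one, the stress law is an arbitrarily small Lipschitz perturbation of the Newtonian law, and yet $u\notin H^{3/2}(\Omega)$.

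The potential $\Phi_\beta$ is not isotropic. Theorem 4.1 covers the isotropic laws of Remark 3.1, but we do not decide whether these particular laws satisfy the strong estimates when $p\ne2$.
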